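\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Ext}{\mathcal{E}xt}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
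\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\alt}{alt}

\title[Chow rings of moduli of pointed irreducible hyperelliptic curves]{The sharp range for tautological generation on moduli spaces of pointed irreducible hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\I_{g,n}$ be the moduli stack of $n$-pointed irreducible nodal hyperelliptic curves of genus $g\geq 2$. Canning and Larson proved that its rational Chow ring is generated by tautological divisors when $n\leq 2g+6$. We prove this for $n\leq\max(2g+7,13)$ and show that the bound is optimal in every genus: over an uncountable field, the Chow ring has uncountable dimension for all larger $n$. The obstruction comes from cusp forms for $\SL_2(\zz)$, and genus $2$ is exceptional because there is no cusp form of weight $14$. We also determine the tautological ring of $\I_{g,n}$ for all $g$ and $n$.
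\end{abstract}
\maketitle

\section{Introduction}
The rational Chow ring of a moduli space of pointed curves tends to be tautological when there are few marked points and very large when there are many. Locating the transition is a basic problem; see \cite{Larson} for a recent survey. In this paper, we locate it exactly, in every genus, for the stack $\I_{g,n}$ of irreducible, at worst nodal, hyperelliptic curves of genus $g$ with $n$ distinct smooth marked points. This stack contains the stack $\cH_{g,n}$ of smooth pointed hyperelliptic curves, and its Chow ring is an input to the study of $A^*(\Mb_{g,n})$ in \cite{CL2}. In genus $2$, it is the whole locus of irreducible curves in $\Mb_{2,n}$.

Let $\delta$ be the class of the divisor of singular curves and let $\psi_1,\ldots,\psi_n$ be the cotangent classes. They generate the tautological ring $R^*(\I_{g,n})\subseteq A^*(\I_{g,n})$ \cite[Section 3]{CL}. It is known that
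\begin{itemize}
\item over $\mathbb{C}$, these classes form a basis of $A^1(\I_{g,n})$ for all $n$ (Scavia \cite{Scavia}),
\item $A^*(\I_{g,n})=R^*(\I_{g,n})$ when $n\leq 2g+6$ (Canning--Larson \cite[Theorem 1.1]{CL}),
\item the integral Chow ring of $\cH_{g,n}$ is generated by divisors when $n\leq 2g+3$, away from small characteristics (Landi \cite{Landi}).
\end{itemize}
Canning and Larson also show that $R^2(\I_{g,n})$ is spanned by $\delta^2$ and that $R^{3}(\I_{g,n})=0$. They leave open whether $\delta^2$ vanishes for some $n$.

\subsection{Statement of results}
We work over an algebraically closed field $k$ of characteristic different from $2$. Our main result is the sharp form of the theorem of Canning and Larson.

\begin{thm}\label{main}
Let $g\geq 2$.
\begin{enumerate}
\item If $n\leq\max(2g+7,13)$, then $A^*(\I_{g,n})$ is generated by $\psi_1,\ldots,\psi_n$ and $\delta$.
\item If $n>\max(2g+7,13)$ and $k$ is uncountable, then $A^*(\I_{g,n})$ has uncountable dimension over $\qq$. In particular, it is not finitely generated.
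\end{enumerate}
\end{thm}

We also find all relations among these generators. In particular, $\delta^2$ never vanishes.

\begin{thm}\label{ring}
Let $g\geq 2$ and $n\geq 0$, and put $\eta=\delta/(4g+2)$. Then $R^*(\I_{g,n})$ is the quotient of $\qq[\eta,\psi_1,\ldots,\psi_n]$ by the relations
\[
\eta\psi_i=\eta^2,\qquad \psi_i^2=\frac{3}{2g+2}\eta^2,\qquad \psi_i\psi_j=\frac{2g+1}{2g+2}\eta^2\quad(i\neq j),\qquad \eta^3=0.
\]
\end{thm}

Thus, for $n\leq\max(2g+7,13)$, the ring $A^*(\I_{g,n})$ is completely determined, and its Poincar\'e polynomial is $1+(n+1)t+t^2$.

Both parts of Theorem \ref{main} come from a decomposition that holds for every $n$. For $0\leq r\leq g$, let $\I^r_{g,n}\subseteq\I_{g,n}$ be the open substack of curves with at most $r$ nodes, so that $\I^0_{g,n}=\cH_{g,n}$ and $\I^g_{g,n}=\I_{g,n}$. Let $\cU^r_{g,n}\subseteq\I^r_{g,n}$ be the open substack where the marked points have distinct images in $\pp^1$. When $n\geq 3$, we define $\cU^0_{h,n}$ for $h=0,1$ as well, by making the double cover of $\pp^1$ part of the data. These stacks carry involutions $\iota_i$, which replace the $i^{\mathrm{th}}$ marked point by its conjugate. For $S\subseteq\{1,\ldots,n\}$, a superscript $S$ denotes the subspace on which $\iota_i$ acts by $-1$ for $i\in S$ and by $+1$ for $i\notin S$. Set
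\[
K^*_{h,m}:=A^*(\cU^0_{h,m})^{\{1,\ldots,m\}}.
\]

\begin{thm}\label{structure}
Let $g\geq 2$ and $0\leq r\leq g$, and let $S\subseteq\{1,\ldots,n\}$ have $m>0$ elements. If $m$ is odd, then $A^*(\cU^r_{g,n})^S=0$. If $m$ is even, then
\[
A^i(\cU^r_{g,n})^S\cong\bigoplus_{\substack{\max(1,g-r)\leq h\leq g\\ 2g+2h+6\leq m}}K_{h,m}^{i-g+h}.
\]
\end{thm}

The first summand to appear on $\I_{g,n}$ has $h=1$ and $m=2g+8$. We identify it with the part of the Chow group of a Kuga--Sato variety that corresponds to cusp forms of weight $2g+10$. For $g\geq 3$, such forms exist and force the group to be huge. For $g=2$, the weight is $14$ and there are none. Vanishing of Chow groups is not a formal consequence of vanishing of cohomology, so here we give a direct argument, using projections of elliptic quartic curves onto plane cubics (Theorem \ref{fourteen}).

Theorem \ref{structure} also shows how the range grows when fewer nodes are allowed.

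\begin{cor}\label{nodes}
If $n\leq 4g+5-2r$, then $A^*(\I^r_{g,n})$ is generated by $\psi_1,\ldots,\psi_n$ and $\delta$.
\end{cor}

\begin{rem}
We do not address the sharpness of Corollary \ref{nodes} for $r\leq g-2$. We also do not claim that tautological generation fails over countable fields.
\end{rem}

To prove Theorem \ref{structure}, we exchange the roles of the marked points and the branch points, and then use an $\mathfrak{sl}_2$-action whose raising operator adds a node. The exchange rests on Terasoma's description of certain intersections of diagonal quadrics as quotients of a power of a curve \cite{Terasoma}; see \cite{Laterveer} for an application to zero-cycles. The action is an elementary version of K\"unnemann's motivic Lefschetz decomposition \cite{Kunnemann}. These two steps are analogues for Chow groups of quadratic reciprocity and the functional equation, as used in the study of hyperelliptic curves over finite fields (see for example \cite{DP}).

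\subsection{Structure of the paper}
In Section \ref{stacks}, we reduce tautological generation to a question about the stacks $\cU^r_{g,n}$. We prove Theorem \ref{structure} in Section \ref{exchange} and Theorem \ref{ring} in Section \ref{taut}. In Section \ref{genusone}, we study $K_{1,m}$ and prove Theorem \ref{main} except when $g=2$ and $n\in\{12,13\}$. Section \ref{weight} is needed only for these two cases.

\subsection{Notations and conventions}
Chow groups have rational coefficients, so a Deligne--Mumford stack has the same Chow groups as its coarse space. If $X\to Y$ is finite and surjective, and its geometric fibers are the orbits of a finite group $G$ acting on $X$, then $A_*(X)^G\cong A_*(Y)$; see \cite[Example 1.7.6]{Fulton}. A class supported on the fixed locus of an involution is invariant under that involution. We use freely that $A^*(\M_{0,n})=A^*(\M_{1,1})=\qq$. Projective bundles parametrize lines.

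\section{The stacks and their involutions}\label{stacks}
Let $g\geq 2$ and $d=2g+2$. Let $\J_{g,n}$ be the $n$-fold fiber power over $\I_{g,0}$ of the smooth locus of the universal curve. It is smooth and irreducible, and the involutions $\iota_i$ act on it. Writing $\overline{p}$ for the conjugate of $p$, we have divisors
\[
\Delta_{ij}=\{p_i=p_j\}\quad(i\neq j),\qquad D_{ij}=\{p_i=\overline{p}_j\}.
\]
Removing the $\Delta_{ij}$ gives $\I_{g,n}$. Removing in addition the $D_{ij}$ with $i\neq j$ gives $\cU^g_{g,n}$.

\subsection{The invariant classes}
Write a hyperelliptic curve as $y^2=f(x)$, where $f$ is a binary form of degree $d$, and let $x_i\in\pp^1$ be the image of $p_i$. The quotient of $\J_{g,n}$ by the involutions then has the same coarse space as an open substack of
\[
\mathcal{Q}_n=[(\pp^d\times(\pp^1)^n)/\SL_2].
\]
Its complement is the union of the locus $T$ where $f$ has a triple root, the loci $N_i$ where $x_i$ is a multiple root of $f$, and the locus where $f$ is a square. The loci $T$ and $N_i$ are irreducible of codimension $2$, and the last locus has codimension $g+1\geq 3$.

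Let $\eta$ and $z_i$ be the equivariant hyperplane classes of the factors, and let $c_2$ be the second Chern class of the standard representation. By the projective bundle theorem, these classes generate $A^*(\mathcal{Q}_n)$, subject to $z_i^2=-c_2$ and one relation of degree $d+1$. On $\J_{g,n}$, we have
\begin{equation}\label{divisors}
\begin{aligned}
\delta&=(4g+2)\eta, &\qquad 2[D_{ii}]&=\eta+dz_i,\\
\psi_i&=\tfrac12\eta+(g-1)z_i, &\qquad [\Delta_{ij}]+[D_{ij}]&=z_i+z_j.
\end{aligned}
\end{equation}
Indeed, the discriminant has degree $4g+2$ and vanishes simply along the singular curves. The section $f(x_i)$ vanishes doubly along $D_{ii}$. Riemann--Hurwitz gives $\psi_i=[D_{ii}]-2z_i$, and $\Delta_{ij}+D_{ij}$ is the pullback of $\{x_i=x_j\}$. These formulas agree with those of Edidin--Hu \cite{EH}.

We compute the classes of $N_i$ and $T$ with bundles of principal parts, as in \cite[Section 3]{CL}. The class of $N_i$ is $(\eta+dz_i)(\eta+(d-2)z_i)$. On an auxiliary copy of $\pp^1$ with hyperplane class $z$, the locus of triple roots has class $(\eta+dz)(\eta+(d-2)z)(\eta+(d-4)z)$. Pushing forward this class and its product with $z$ gives
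\[
(d-2)\bigl(3\eta^2-d(d-4)c_2\bigr)\qquad\text{and}\qquad \eta^3-(3d^2-12d+8)\eta c_2.
\]
The first is a non-zero multiple of $[T]$, and the second is supported on $T$. Modulo the first, the second is a non-zero multiple of $(d-1)(d-3)\eta^3$. Excision now yields the following, where $\rho=-c_2/3$.

\begin{lem}\label{invariant}
The ring $A^*(\J_{g,n})^{\varnothing}$ is generated by $\psi_1,\ldots,\psi_n$ and $\delta$. It has basis $\eta,z_1,\ldots,z_n$ in degree $1$, and basis $\rho$ and $z_iz_j$ $(i<j)$ in degree $2$. Moreover, $\eta^3=0$ and
\begin{equation}\label{invrel}
z_i^2=3\rho,\qquad \eta z_i=-d\rho,\qquad \eta^2=-d(d-4)\rho.
\end{equation}
\end{lem}

\subsection{Removing conjugate pairs}
Write $R^*(\I^r_{g,n})$ for the subring generated by the $\psi_i$ and $\delta$. The next lemma uses the induction of \cite[Section 2]{CL}.

\begin{lem}\label{reduction}
Restriction induces a surjection
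\[
A^*(\I^r_{g,n})/R^*(\I^r_{g,n})\longrightarrow\bigoplus_{S\neq\varnothing}A^*(\cU^r_{g,n})^S.
\]
It is an isomorphism if $n=0$ or if $A^*(\I^r_{g,n-1})=R^*(\I^r_{g,n-1})$.
\end{lem}
\begin{proof}
By Lemma \ref{invariant} and excision, the image of $R^*(\I^r_{g,n})$ in $A^*(\cU^r_{g,n})$ is exactly the invariant part. This gives the surjection. For injectivity, we must show that classes supported on $D_{ij}$ with $i\neq j$ are tautological. Forgetting $p_j$ embeds $D_{ij}$ as an open substack of $\I^r_{g,n-1}$. By hypothesis, every class on $D_{ij}$ is therefore the restriction of a tautological class. Since $[D_{ij}]=z_i+z_j$ on $\I^r_{g,n}$, the projection formula finishes the proof.
\end{proof}

\section{Exchanging marked points and branch points}\label{exchange}
Until the proof of Theorem \ref{structure}, fix $n\geq 3$ and a subset $S$ of even size $m\geq 2$. Put $B=\M_{0,n}$ and $\gamma=m/2-1$. In this section, the degree $d$ is allowed to vary.

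\subsection{An auxiliary family of curves}
Normalize the points of $B$ so that $(x_1,x_2,x_3)=(\infty,0,1)$. Lift $x_1$ to the vector $(1,0)$ and each other $x_i$ to $(x_i,1)$, so that $f(x_i)$ is defined for every binary form $f$. Let $Y_d\to B\times\pp^d$ be the double cover
\[
y^2=\prod_{i\in S}f(x_i),\qquad (f,y)\sim(\lambda f,\lambda^{m/2}y).
\]
After identifying a linear form with its root, $F:=Y_1\to B$ is a family of smooth curves of genus $\gamma$, each a double cover of $\pp^1$ branched at the $x_i$ with $i\in S$.

Let $F^d$ be its fiber power over $B$, with points $(u_1,\ldots,u_d)$ and covering involutions $\tau_1,\ldots,\tau_d$. Define
\[
W_d:=\{\alpha\in A^*(F^d):\alpha\text{ is $\mathfrak{S}_d$-invariant and }\tau_j^*\alpha=-\alpha\text{ for all }j\},
\]
and let $\pi_d\in\qq[\mu_2^d\rtimes\mathfrak{S}_d]$ be the idempotent that projects onto $W_d$. Multiplying the linear forms and the coordinates $y$ defines a finite surjective map $F^d\to Y_d$ for $d\geq 1$. Its fibers are the orbits of the group generated by $\mathfrak{S}_d$ and the products $\tau_i\tau_j$. Hence, $W_d$ is isomorphic to the part of $A^*(Y_d)$ on which $y\mapsto -y$ acts by $-1$.

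Now let $d=2h+2$. A point of $\cU^r_{h,n}$ is given by a point of $B$, a form $f$ of degree $d$, and square roots $y_i$ of the $f(x_i)$, up to $(f,y_i)\sim(\lambda^2f,\lambda y_i)$. Setting $y=\prod_{i\in S}y_i$ defines a finite map from the coarse space onto an open subset of $Y_d$. Its fibers are the orbits of the kernel of the character of $\mu_2^n$ given by $S$. We therefore obtain a surjection
\begin{equation}\label{surj}
W_{2h+2}\longrightarrow A^*(\cU^r_{h,n})^S.
\end{equation}

The first part of the next lemma is an interpolation argument, as in \cite{Landi}.

\begin{lem}\label{vanish}
We have $W_d=0$ for $d\geq m-1$. For $d\geq 3$, the space $W_d$ vanishes in codimension $1$.
\end{lem}
\begin{proof}
If $d\geq m-1$, then evaluation of forms at the $x_i$ with $i\in S$ is surjective. The space of solutions $(f,(y_i)_{i\in S})$ of $y_i^2=f(x_i)$ is then an affine bundle over $B\times\mathbb{A}^m$, equivariantly for the scaling action of $\Gm$. Its equivariant Chow ring is generated by the class of a character of $\Gm$, so the sign changes act trivially on it. The same holds on the open subset $f\neq 0$. Passing to the quotient $Y_d$ gives $W_d=0$.

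A divisor class in $W_d$ restricts to zero on the fixed locus of each $\tau_j$. If $d\geq 3$, the theorem of the cube shows that it vanishes on the generic fiber of $F^d\to B$. It is then pulled back from $B$, and so is zero.
\end{proof}

\subsection{The Lefschetz operators}
On $F^d$, put $\beta_{ij}=\frac12([u_i=u_j]-[u_i=\overline{u}_j])$. Define
\[
L\colon W_d\to W_{d+2},\qquad L\alpha=\sum_{1\leq i<j\leq d+2}\beta_{ij}\cdot\mathrm{pr}_{ij}^*\alpha,
\]
where $\mathrm{pr}_{ij}$ forgets $u_i$ and $u_j$. Define $\Lambda\colon W_{d+2}\to W_d$ by restricting to $\{u_{d+1}=u_{d+2}\}$ and pushing forward to $F^d$, and set $\Lambda=0$ on $W_0$. The operator $L$ raises codimension by $1$, and $\Lambda$ lowers it by $1$. From now on, $d$ is even.

\begin{lem}\label{commutator}
On $W_d$, we have $\Lambda L-L\Lambda=2(d-\gamma)$.
\end{lem}
\begin{proof}
We sort the terms of $\Lambda L\alpha$. Those with $i,j\leq d$ sum to $L\Lambda\alpha$. There are $2d$ terms with $i\leq d<j$, and each contributes $\frac12(\alpha-\tau_i^*\alpha)=\alpha$. On the square of a fiber of $F$, the diagonal has self-intersection $2-2\gamma$ and meets the graph of the involution in $2\gamma+2$ points. Hence, the remaining term contributes $-2\gamma\alpha$.
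\end{proof}

Thus $L$ and $-\frac12\Lambda$ define an action of $\mathfrak{sl}_2$ on $\bigoplus_{d\text{ even}}W_d$, in which $W_d$ has weight $d-\gamma$. By Lemma \ref{vanish}, only finitely many weights occur. The representation is therefore locally finite, and so is a direct sum of finite-dimensional irreducible ones. Writing $P_a=\ker(\Lambda|_{W_a})$, we conclude that
\begin{equation}\label{lefschetz}
W_d=\bigoplus_{j\geq 0}L^jP_{d-2j},\qquad\text{where }L^j|_{P_{d-2j}}\text{ is }
\begin{cases}\text{injective}&\text{if }d-j\leq\gamma,\\ \text{zero}&\text{if }d-j>\gamma.\end{cases}
\end{equation}

\subsection{Excision}
The following lemma gives the geometric meaning of $L$.

\begin{lem}\label{kernel}
Let $d=2h+2$. The kernel of \eqref{surj} is $L^{r+1}W_{d-2r-2}$.
\end{lem}
\begin{proof}
The locus removed from $Y_d$ consists of the forms that are divisible by the square of a form of degree $r+1$, or have a multiple root at some $x_i$, or have a triple root. Its preimage in $F^d$ is the union of the translates under $\mu_2^d\rtimes\mathfrak{S}_d$ of the loci where
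\begin{enumerate}
\item[(a)] $u_1=u_2,\ u_3=u_4,\ \ldots,\ u_{2r+1}=u_{2r+2}$;
\item[(b)] $u_1=u_2$, and this point lies over some $x_i$;
\item[(c)] $u_1=u_2$, and this point has the same image in $\pp^1$ as $u_3$.
\end{enumerate}
The kernel is spanned by the images under $\pi_d$ of classes supported on these loci.

Let $\xi_j$ be the pullback of the hyperplane class of $\pp^1$ to the $j^{\mathrm{th}}$ factor. Since $A^1(B)=0$, it is twice the class of a ramification section. All multiples of $\xi_j$ are thus supported on the fixed locus of $\tau_j$, and so are killed by $\pi_d$.

Consider a class on $\{u_1=u_2\}=F\times_BF^{d-2}$. Averaging it over $\tau_1\tau_2$ does not change its image under $\pi_d$, and preserves each of the three support conditions. We may therefore assume that it is pulled back from $\pp^1\times F^{d-2}$. In cases (b) and (c), it is pulled back from a class on the graph of a morphism $F^{d-2}\to\pp^1$. It is then a multiple of the pullback of the class of this graph, which is $\xi_1$ in case (b) and $\xi_1+\xi_3$ in case (c). So these two cases contribute nothing.

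In case (a), we average in the same way over each of the $r+1$ pairs. The class is then pulled back from $(\pp^1)^{r+1}\times F^{d-2r-2}$. Discarding multiples of the $\xi_j$, we are left with the pullback of an arbitrary $\alpha\in A^*(F^{d-2r-2})$. Its contribution is
\[
\pi_d(\beta_{12}\beta_{34}\cdots\beta_{2r+1,2r+2}\cdot\alpha),
\]
which is a non-zero constant times $L^{r+1}(\pi_{d-2r-2}\alpha)$.
\end{proof}

\begin{lem}\label{genuszero}
We have $K^*_{0,m}=0$ for $m\geq 3$.
\end{lem}
\begin{proof}
Classes supported where $p_i$ is a ramification point are fixed by $\iota_i$, so we may remove these loci. Once the two ramification points are ordered, the double cover can be written uniquely as $t\mapsto t^2$ with $p_1=1$. Hence, what remains of $\cU^0_{0,m}$ has a finite cover by an open subset of $\Gm^{m-1}$. Its Chow ring is spanned by the fundamental class, which is invariant.
\end{proof}

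\begin{proof}[Proof of Theorem \ref{structure}]
The product $\iota_1\cdots\iota_n$ acts trivially on the coarse space, which settles the case of odd $m$.

Suppose $m=2$. The asserted sum is empty. If $n\geq 3$, the vanishing follows from \eqref{surj} and Lemma \ref{vanish}. If $n=2$, put $x_1=\infty$ and $x_2=0$. Then $\cU^r_{g,2}$ is open in the quotient by a torus of the affine space whose coordinates are $y_1,y_2$ and the middle coefficients of $f$. Its Chow ring is generated by characters of the torus, so the involutions act trivially.

Now suppose $m\geq 4$ is even, and renumber so that $S=\{1,\ldots,m\}$. Adding a marked point outside $S$ replaces $F^d$ by the complement of finitely many graphs in $F^d\times\mathbb{A}^1$. Pushforward from such a graph is zero, so this does not change $W_d$ or $L$. By Lemma \ref{kernel}, we may therefore assume $n=m$. The same lemma with $r=0$, together with \eqref{lefschetz}, gives
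\[
P_{2h+2}\cong W_{2h+2}/LW_{2h}\cong K^*_{h,m}.
\]
Applying it in genus $g$, we find
\[
A^*(\cU^r_{g,n})^S\cong W_{2g+2}/L^{r+1}W_{2g-2r}\cong\bigoplus_{h=g-r}^{g}L^{g-h}P_{2h+2}.
\]
By \eqref{lefschetz}, the summand indexed by $h$ is a copy of $K^*_{h,m}$ shifted by $g-h$ if $g+h+2\leq\gamma$, and is zero otherwise. This inequality says $2g+2h+6\leq m$. The summand with $h=0$ vanishes by Lemma \ref{genuszero}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nodes}]
Every summand in Theorem \ref{structure} has $m\geq 2g+2(g-r)+6>n$, so there are none. Apply Lemma \ref{reduction} and induction on $n$.
\end{proof}

\section{The tautological ring}\label{taut}
We first find all quadratic relations among divisors on $\J_{g,n}$, and then excise the diagonals. Let $d=2g+2$, and for $i\neq j$ put
\[
b_{ij}=[\Delta_{ij}]-[D_{ij}],\qquad s_{ij}=[\Delta_{ij}]+[D_{ij}]=z_i+z_j.
\]
In this section, different letters denote different indices.

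\begin{lem}\label{pic}
The classes $\eta$, $z_i$ and $b_{ij}$ $(i<j)$ form a basis of $A^1(\J_{g,n})$.
\end{lem}
\begin{proof}
The involutions act trivially on $A^1(\cU^g_{g,n})$. For $n\geq 3$, this follows from \eqref{surj} and Lemma \ref{vanish}, and for $n\leq 2$ from Theorem \ref{structure}. Since $\Delta_{ij}$ and $D_{ij}$ are irreducible, the classes span by excision. The class $b_{ij}$ lies in the eigenspace indexed by $\{i,j\}$, and it is non-zero on the fiber $C^n$ over a smooth curve $C$. Independence now follows from Lemma \ref{invariant}.
\end{proof}

Any two of $\Delta_{ij}$, $D_{ij}$ and $D_{ii}$ meet transversally in the same locus. Also, the conditions $p_j=\pm p_i$ and $p_l=\pm p_i$ determine the sign in $p_l=\pm p_j$, where $-p$ stands for $\overline{p}$. These observations give
\begin{equation}\label{brel}
b_{ij}[D_{ii}]=0,\qquad b_{ij}^2=s_{ij}^2-2s_{ij}[D_{ii}],\qquad b_{ij}b_{il}=s_{ij}b_{jl}.
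\end{equation}

\begin{lem}\label{quadratic}
The kernel of $\Sym^2A^1(\J_{g,n})\to A^2(\J_{g,n})$ is spanned by the relations \eqref{invrel} and \eqref{brel}, where $\rho$ stands for $-\eta^2/(d(d-4))$.
\end{lem}
\begin{proof}
Modulo these relations, $\Sym^2A^1(\J_{g,n})$ is spanned by
\[
\rho,\qquad z_iz_j,\qquad \eta b_{ij},\qquad z_lb_{ij},\qquad b_{ij}b_{ll'}.
\]
We show that these are independent in $A^2(\J_{g,n})$, one eigenspace at a time. Lemma \ref{invariant} handles the first two types. Restrict the others to the cohomology of $C^n$ for a smooth curve $C$. For each set of four indices, the three classes $b_{ij}b_{ll'}$ become the three standard symplectic invariants in $H^1(C)^{\otimes 4}$, up to non-zero scalars. These are independent because $g\geq 2$. For fixed $\{i,j\}$, the classes $z_lb_{ij}$ are non-zero and lie in different K\"unneth components, while $\eta b_{ij}$ restricts to zero. It remains to prove that $\eta b_{ij}\neq 0$.

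Let $\J^+\supset\J_{g,n}$ be the smooth quotient stack of all curves $y^2=f(x)$ with $f\neq 0$, together with $n$ smooth points. The identities for $[D_{ii}]$ and $s_{ij}$ in \eqref{divisors} hold on $\J^+$. The complement of $\J_{g,n}$ has exactly one component of codimension at most $2$. It is the locus where $f$ has a triple root, which is irreducible because its general curve is. Its class is invariant, so $A^2(\J^+)^{\{i,j\}}\cong A^2(\J_{g,n})^{\{i,j\}}$.

Now consider the point of $\J^+$ where all roots of $f$ are at infinity, so that the curve is $y^2=1$, and where all marked points equal $(x,y)=(0,1)$. Scaling $x$ gives a map $\mathrm{B}\Gm\to\J^+$. All the $z_l$ pull back to the same non-zero class $z$, while $[D_{ii}]$ and $[D_{ij}]$ pull back to zero. Hence, $\eta b_{ij}$ pulls back to $(-dz)(2z)\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
By Lemma \ref{pic}, the classes $\eta$, $z_i$, $[\Delta_{ij}]$ form a basis of $A^1(\J_{g,n})$. So $\eta$ and the $\psi_i$ form a basis of $A^1(\I_{g,n})$. By \eqref{invrel},
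\[
s_{ij}[D_{ii}]=\tfrac d2(\rho+z_iz_j).
\]
This class is supported on $\Delta_{ij}$, so $z_iz_j=-\rho$ on $\I_{g,n}$. Substituting $\psi_i=\frac12\eta+(g-1)z_i$ turns this relation and those of Lemma \ref{invariant} into the relations of the theorem. It remains to show that $\eta^2\neq 0$ on $\I_{g,n}$.

Define a linear form $\varphi$ on $\Sym^2A^1(\J_{g,n})$ by declaring it to be zero on multiples of the $[\Delta_{ij}]$ and setting
\[
\varphi(\eta^2)=-d(d-4),\qquad\varphi(\eta z_i)=-d,\qquad\varphi(z_i^2)=3,\qquad\varphi(z_iz_j)=-1.
\]
It vanishes on the relations \eqref{invrel}. We have $b_{ij}\equiv-s_{ij}$ modulo $[\Delta_{ij}]$, and $\varphi(s_{ij}[D_{ii}])=\varphi(s_{ij}s_{il})=0$. Hence, it also vanishes on the relations \eqref{brel}. By Lemma \ref{quadratic}, it descends to the span of products of divisors in $A^2(\J_{g,n})$.

Each $\Delta_{ij}$ is a section of a forgetful map, so every class on it is restricted from $\J_{g,n}$. The kernel of $A^2(\J_{g,n})\to A^2(\I_{g,n})$ is therefore $\sum[\Delta_{ij}]\cdot A^1(\J_{g,n})$. The form $\varphi$ vanishes on this kernel but not on $\eta^2$.
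\end{proof}

\begin{rem}
For $n=1$, our constants differ from those printed in the arXiv version of \cite[Section 3.2]{CL}. As a check, take $g=2$, so that $\lambda_1=\eta$ and $\lambda_2=\eta^2/2$. The Hodge bundle surjects onto the cotangent line, which forces $\psi_1^2-\lambda_1\psi_1+\lambda_2=0$. The relations of Theorem \ref{ring} satisfy this.
\end{rem}

\section{Genus one and cusp forms}\label{genusone}
Let $\E\to\M_{1,1}$ be the universal elliptic curve and let $\E^m$ be its $m$-fold fiber power. Adding a full level $4$ structure presents $\E^m$ as the quotient of a smooth quasi-projective scheme by a finite group. Identities in Chow groups can be checked on this cover, and we shall use this without further comment.

Integer $m\times m$ matrices act on $\E^m$. Let $\Pi$ be the idempotent, in the group algebra of the signed permutation matrices, that belongs to the character $\det$. This is the level one case of Scholl's projector \cite{Scholl}. Put
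\[
\sS^*_{m+2}:=\Pi A^*(\E^m).
\]
An integer linear form $\ell$ in the points $p_1,\ldots,p_m$ defines a map $\E^m\to\E$. Let $\theta(\ell)$ be the pullback of the class of the zero section. By the theorem of the cube and the vanishing of $A^1(\M_{1,1})$, we have $\theta(\ell)=\langle\ell,\ell\rangle$ for a symmetric bilinear form $\langle\ ,\ \rangle$ with values in $A^1(\E^m)$.

\begin{lem}\label{det}
Let $M$ be an integer $m\times m$ matrix and let $X'$ be a smooth quotient stack. On $A^*(\E^m\times X')$, we have
\[
\Pi M_*=\det(M)\Pi=M^*\Pi.
\]
Moreover, $\Pi$ kills all classes supported on $\{\ell=0\}$, for every non-zero linear form $\ell$.
\end{lem}
\begin{proof}
The graph $\{p=Mp'\}\subset\E^m\times_{\M_{1,1}}\E^m$ has class $\prod_i\theta(p_i-(Mp')_i)$. Applying $\Pi$ in the variables $p$ gives
\[
\frac{(-2)^m}{m!}\det\bigl(\langle p_i,(Mp')_j\rangle\bigr)=\det(M)\cdot\frac{(-2)^m}{m!}\det\bigl(\langle p_i,p'_j\rangle\bigr).
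\]
This proves the first equality as an identity of relative correspondences, and the second is its transpose. For the last claim, choose $M$ with first row $\ell$ and $\det(M)\neq 0$. If $\alpha$ is supported on $\{\ell=0\}$, then $M_*\alpha$ is supported on the fixed locus of $\iota_1$, so $\Pi M_*\alpha=0$.
\end{proof}

\begin{prop}\label{kuga}
For even $m\geq 4$, we have $K^*_{1,m}\cong\sS^*_{m+2}$.
\end{prop}
\begin{proof}
On an abelian scheme over a smooth quasi-projective base, multiplication by a non-zero integer induces an automorphism of the rational Chow ring \cite[Theorem 2.19]{DM}. Consequently, isogenies induce isomorphisms, and translations by torsion sections act trivially.

Let $X^\circ\subset\E^m$ be the complement of the divisors $p_i=\pm p_j$. The map $X^\circ\to\cU^0_{1,m}$ forgets which ramification point is the origin. On the level $4$ cover, its fibers are the orbits of the group generated by changes of level structure and simultaneous translations by $2$-torsion. Thus $A^*(\cU^0_{1,m})\cong A^*(X^\circ)$, compatibly with the $\iota_i$. By Lemma \ref{det}, we have $\Pi A^*(X^\circ)\cong\sS^*_{m+2}$. So it suffices to show that the transposition $(12)$ acts by $-1$ on $K^*_{1,m}$.

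Let $\alpha\in A^*(\E^m)$ be anti-invariant under each $\iota_i$ and invariant under $(12)$. Write $\alpha=\nu^*\alpha'$, where $\nu$ is the isogeny that replaces $(p_1,p_2)$ by $(p_1+p_2,p_1-p_2)$. Since $\alpha$ is invariant under $(12)$ and $\iota_1\iota_2$, the class $\alpha'$ is invariant under $\iota_1$ and $\iota_2$. The quotient of $\{p_1\neq 0,\ p_2\neq 0\}$ by these two involutions is an affine bundle over $\E^{m-2}$. Hence, $\alpha|_{X^\circ}$ is pulled back from $\E^{m-2}$. It is then both invariant and anti-invariant under $\iota_1$, so it vanishes.
\end{proof}

The next proof is a decomposition of the diagonal in the style of Bloch--Srinivas \cite{BS}; compare \cite{Totaro}.

\begin{prop}\label{huge}
Suppose that $k$ is uncountable and that there is a non-zero cusp form of weight $m+2$ for $\SL_2(\zz)$. Then $\sS^*_{m+2}$ has uncountable dimension.
\end{prop}
\begin{proof}
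Let $X$ be the level $4$ cover of $\E^m$. Let $\Pi'$ be $\Pi$ followed by averaging over the level structures, so that $\sS^*_{m+2}=\Pi'A^*(X)$. Suppose this space is countable. Then all of its elements are defined over a countable algebraically closed subfield $k_0\subset k$.

The function field of any variety $X'$ over $k_0$ embeds in $k$ over $k_0$, and rational Chow groups inject under field extension. So every element of $\Pi'A^*(X_{k_0(X')})$ is defined over $k_0$. By excision and induction on $\dim X'$, every element of $\Pi'A_*(X_{k_0}\times X')$ is a sum of exterior products. In particular, this holds for the image of the diagonal of $X$ under $\Pi'$.

An exterior product of cycles induces the zero map $H^j_c(X)\to H^j(X)$ on $\ell$-adic cohomology for odd $j$. Since $m$ is even, the natural map $\Pi'H_c^{m+1}(X)\to\Pi'H^{m+1}(X)$ is therefore zero. Let $\mathbb{V}$ be the local system on $\M_{1,1}$ with fibers $H^1(E)$. On the cohomology of $E^m$, the projector $\Pi$ cuts out $\Sym^mH^1(E)$ in degree $m$. By the Leray spectral sequence, our map is thus
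\[
H^1_c(\M_{1,1},\Sym^m\mathbb{V})\longrightarrow H^1(\M_{1,1},\Sym^m\mathbb{V}).
\]
By Eichler--Shimura and Deligne \cite{Deligne}, its rank is twice the dimension of the space of cusp forms of weight $m+2$, independently of the characteristic. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $(g,n)\neq(2,12),(2,13)$]
Every summand in Theorem \ref{structure} has $m\geq 2g+8$. For $n\leq 2g+7$, part (1) therefore follows from Lemma \ref{reduction} by induction on $n$.

For (2), let $m=\max(2g+8,14)$, so that $m\leq n$. By Lemma \ref{reduction}, Theorem \ref{structure} and Proposition \ref{kuga}, the space $A^*(\I_{g,n})$ surjects onto $\sS^*_{m+2}$. There are non-zero cusp forms of every even weight at least $16$, so Proposition \ref{huge} applies.
\end{proof}

The same results describe the next case exactly: for all $g\geq 2$ and all $k$,
\[
A^i(\I_{g,2g+8})/R^i(\I_{g,2g+8})\cong\sS^{i-g+1}_{2g+10}.
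\]

\section{Vanishing in weight $14$}\label{weight}
\begin{thm}\label{fourteen}
We have $\sS^*_{14}=0$.
\end{thm}

This completes the proof of Theorem \ref{main}. Indeed, when $g=2$ and $n\leq 13$, the only summands in Theorem \ref{structure} are copies of $K^*_{1,12}\cong\sS^*_{14}$, so the induction with Lemma \ref{reduction} continues up to $n=13$.

Put $X=\E^{12}$, and let $[\Delta]\in A^{13}(X\times X)$ be the class of the diagonal. The heart of the proof is the following relation.

\begin{prop}\label{diagonal}
We have $(\Pi\otimes\Pi)[\Delta]=0$ in $A^{13}(X\times X)$.
\end{prop}

To obtain it, we study a Chern class that vanishes for formal reasons, but localizes to the locus where the two elliptic curves are isomorphic. This is similar in spirit to the construction of relations among Noether--Lefschetz loci in \cite{MOP}. The level $4$ cover of $X$ is smooth over $\zz[1/2]$, so by specialization \cite[Section 20.3]{Fulton} it suffices to prove Proposition \ref{diagonal} in characteristic $0$. We assume this until Section \ref{conclusion}.

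\subsection{An excess intersection formula}
\begin{lem}\label{excess}
Let $\V$ be a vector bundle of rank $N$ on a smooth quasi-projective variety. Suppose a section of $\V$ has zero scheme $Z$ of codimension at least $N-1$. Let $\T\subseteq\cO_Z$ be the largest subsheaf supported in codimension at least $N$, and let $\F=\cO_Z/\T$. Then
\[
c_N(\V)=\ch_N(\T)+2\ch_N(\F)+c_1(\V)\ch_{N-1}(\F).
\]
\end{lem}
\begin{proof}
Let $H_j$ be the homology sheaves of the Koszul complex, so $c_N(\V)=\sum(-1)^j\ch_N(H_j)$. Self-duality of this complex gives a spectral sequence
\[
\Ext^i(H_j,\det\V^\vee)\Longrightarrow H_{N-i-j},
\]
whose terms vanish for $i<N-1$. Thus $H_j=0$ for $j\geq 2$, and
\[
H_1=\Ext^{N-1}(\cO_Z,\det\V^\vee)=\Ext^{N-1}(\F,\det\V^\vee).
\]
Since $\F$ has no associated points of codimension $N$, the sheaves $\Ext^i(\F,\cO)$ with $i\geq N$ are supported in codimension greater than $N$. So $\ch(H_1)$ agrees up to degree $N$ with $(-1)^{N-1}\ch(\F)^\vee\ch(\det\V^\vee)$. This gives $\ch_N(H_1)=-\ch_N(\F)-c_1(\V)\ch_{N-1}(\F)$, and the formula follows.
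\end{proof}

\subsection{Projecting quartics onto cubics}
Write a point of $X\times X$ as
\[
(E,p_1,\ldots,p_{12};\ E',p'_1,\ldots,p'_{12}).
\]
Embed $E\subset\pp V=\pp^2$ and $E'\subset\pp V'=\pp^3$ by $3$ and $4$ times the origin, respectively. The vector bundles $V$ and $V'$ come from $\M_{1,1}$, so their Chern classes vanish. We write $\ell_p\subset V$ and $\ell_{p'}\subset V'$ for the lines given by $p\in E$ and $p'\in E'$. Let
\[
P=\pp\Hom(V',V)\longrightarrow\M_{1,1}\times\M_{1,1}.
\]
This $\pp^{11}$-bundle has dimension $13$. We write $\phi$ for its points, $\zeta$ for $c_1(\cO_P(1))$, and $(1)$ for a twist by $\cO_P(1)$.

Let $U\subset X\times X$ be the open substack on which none of
\[
p_i,\qquad p_i-p_j,\qquad p_i+p_j+p_l,\qquad 4p'_i,\qquad p'_i-p'_j,\qquad p'_1+\cdots+p'_{12}
\]
vanishes, for distinct $i,j,l$. Let $Y\to U$ be the pullback of $P$, which has dimension $37$. The map $\phi$ induces a section of the rank $24$ bundle
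\[
\V=\bigoplus_{i=1}^{12}\Hom(\ell_{p'_i},V/\ell_{p_i})(1).
\]
Let $Z\subset Y$ be its zero scheme. Since $\theta(p_i)=\theta(p'_i)=0$ on $U$, we have
\begin{equation}\label{chern}
c_{24}(\V)=\zeta^{24}=0,\qquad c_1(\V)=24\zeta,\qquad c_1(T_Y)=12\zeta.
\end{equation}

Let $G$ be the cubic equation of $E$. Inside the open substack of $P$ where $\phi$ has rank $3$, let $\widetilde{\Sigma}$ be the closed substack defined by the vanishing of
\[
(G\circ\phi)|_{E'}\in H^0(E',\cO_{\pp V'}(3)).
\]
This is a system of $12$ equations. Let $\Sigma\subseteq\widetilde{\Sigma}$ be the closed substack where the center of projection $w=\ker\phi$ lies on $E'$.

\begin{lem}\label{sigma}
The map $Z\to P$ factors through $\widetilde{\Sigma}$. The substacks $\Sigma$ and $\widetilde{\Sigma}$ have the same support, and $\Sigma\cong\E$. At the point of $\Sigma$ corresponding to $(E,t)$, we have $E'=E$ and $w=3t$, and $\phi$ induces the map $p'\mapsto p'+t$.
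\end{lem}
\begin{proof}
Consider a point of $Z$. If $\phi$ had rank at most $2$, its image would contain at most two of the $p_i$, since no three are collinear. Its kernel would then contain ten of the $p'_i$. This is impossible, as a plane meets $E'$ in at most four points. So $\phi$ has rank $3$. On the scheme $Z$, the section $G\circ\phi$ vanishes at each $p'_i$. Because $\sum p'_i\neq 0$, evaluation of $H^0(E',\cO_{\pp V'}(3))$ at these twelve points is an isomorphism of vector bundles. This proves the first claim.

At a point of $\widetilde{\Sigma}$ with $w\notin E'$, we would get a morphism $E'\to E$ under which a line bundle of degree $3$ pulls back to one of degree $4$. So there are no such points.

Finally, over any base mapping to $\Sigma$, projection from $w$ embeds $E'$ as a plane cubic. It therefore gives an isomorphism of curves $E'\to E$, under which $\cO_{\pp V}(1)$ pulls back to $\cO_{\pp V'}(1)\otimes\cO_{E'}(-w)$ on each fiber. Conversely, any isomorphism of curves determines $w$ and $\phi$ by this condition. Such an isomorphism is uniquely an isomorphism of elliptic curves followed by a translation $t$, and the condition then reads $w=3t$.
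\end{proof}

Put $q=w+t=4t$. This is the image in $E$ of the center of projection. The stack $\widetilde{\Sigma}$ is not reduced, and we need its precise structure. Let $J$ be the ideal of $\Sigma$ in $\widetilde{\Sigma}$.

\begin{lem}\label{thick}
\'Etale locally, $\widetilde{\Sigma}$ is defined in a smooth threefold by an ideal $(\epsilon^2\kappa,\epsilon^3)$. Here $\epsilon$ is an equation of $\Sigma$, and $\kappa|_\Sigma$ is an equation of the reduced divisor $\{3q=0\}$. In $A^1(\Sigma)$, we have
\[
c_1(J/J^2)=0,\qquad\zeta=12\,\theta(t).
\]
\end{lem}
\begin{proof}
Fix a point of $\Sigma$, and choose coordinates on $V$ with $q=[1:0:0]$ there. After trivializing the relevant line bundles, $\phi$ is a $V$-valued function on $E'$ near $w$. Its first component $u$ is a coordinate along $E'$. \'Etale locally on $P$, we can therefore write
\[
\phi=\be+u\,\ba(u),\qquad\be=(0,e_1,e_2),\qquad\ba(u)=(1,a_1(u),a_2(u)),
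\]
where $\be$ does not depend on $u$. The condition $w\in E'$ is given by $e_1=e_2=0$, and on $\Sigma$ the vector $\ba(0)$ spans $\ell_q$.

Let $G_j(\be,\ba)$ be the part of $G(\be+\ba)$ that has degree $j$ in $\be$. The coefficients of $1,u,u^2$ in $G\circ\phi$ are
\begin{equation}\label{jets}
G(\be),\qquad G_2(\be,\ba(0)),\qquad G_1(\be,\ba(0))+G_2(\be,\ba'(0)).
\end{equation}
Sections of a line bundle of degree $12$ on $E'$ separate $2$-jets. So we may take the equations of $\widetilde{\Sigma}$ to be \eqref{jets} together with nine further functions $f_1,\ldots,f_9$. Then $e_1,e_2,f_1,\ldots,f_9$ define $\Sigma$. As $\Sigma$ is smooth of codimension $11$, they are part of a system of coordinates.

On $\Sigma$, the linear form $G_1(\,\cdot\,,\ba(0))$ is the equation of the tangent line to $E$ at $q$. Hence, $f_1,\ldots,f_9$ and the last function in \eqref{jets} define a smooth threefold, which contains $\Sigma$ as a divisor $\{\epsilon=0\}$. On this threefold $\be=\epsilon\bv$, where along $\Sigma$ the vectors $\bv$ and $\ba(0)$ span the tangent line. The two remaining equations are $\epsilon^2\kappa$ and $\epsilon^3\kappa'$, with $\kappa=G_2(\bv,\ba(0))$ and $\kappa'=G(\bv)$. Along $\Sigma$, we have
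\[
G(\ba(0)+s\bv)=\kappa s^2+\kappa's^3.
\]
Since $E$ contains no line, $\kappa$ and $\kappa'$ have no common zero, so the ideal is $(\epsilon^2\kappa,\epsilon^3)$. The tangent line meets $E$ again at $-2q$, and $\kappa$ is an equation for the locus where this point equals $q$. That locus is $\{3q=0\}=\{12t=0\}$, which is reduced.

The class of $\be$ modulo $\ba(0)$ and $J^2$ is the value of $\phi$ at any local extension of the section $w$ to $\widetilde{\Sigma}$. It is thus independent of our choices. It identifies $(J/J^2)^\vee$ with the line subbundle of $\Hom(\ell_w,V/\ell_q)(1)$ given by the tangent line, so
\[
(J/J^2)^\vee\cong T_qE\otimes\Hom(\ell_w,\ell_q)(1).
\]
Meanwhile, the derivative of $\phi$ at $w$ is an isomorphism $T_wE'\cong\Hom(\ell_w,\ell_q)(1)$. The bundles $T_qE$ and $T_wE'$ are pulled back from $\M_{1,1}$. It follows that $c_1(J/J^2)=0$ and that
\[
\zeta=3\theta(q)-4\theta(w)=(48-36)\,\theta(t).\qedhere
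\]
\end{proof}

\subsection{The structure of the zero scheme}
Over $\Sigma$, define smooth closed substacks of $Y$ by
\[
Z_0=\{p_i=p'_i+t\text{ for all }i\},\qquad Z_j=\{p'_j=w\text{ and }p_i=p'_i+t\text{ for all }i\neq j\},
\]
where $1\leq j\leq 12$. Each is isomorphic to an open substack of $\E^{13}$, and so has codimension $23$. Since the $p'_i$ are distinct, $Z_1,\ldots,Z_{12}$ are pairwise disjoint. Inside $Z_j$, we have the divisors
\[
Q_j=\{p_j=q\}=Z_0\cap Z_j,\qquad R_j=\{p_j=-2q\}.
\]
Note that $3q=4p'_j\neq 0$ on $Z_j$. Let $\T$ and $\F$ be as in Lemma \ref{excess}.

\begin{lem}\label{sheaves}
We have $\ch_{24}(\T)=144\,\theta(t)[Z_0]+\sum_{j=1}^{12}[R_j]$. In the Grothendieck group,
\[
[\F]=[J/J^2\otimes\cO_{Z_0}]+[\cO_{Z_0}]+\sum_{j=1}^{12}\bigl([\cO_{Z_j}]-[\cO_{Q_j}]\bigr).
\]
\end{lem}
\begin{proof}
Let $\mathcal{Z}\to\widetilde{\Sigma}$ be the family of pairs $(p,p')\in E\times E'$ with $\phi(\ell_{p'})\subseteq\ell_p$. By Lemma \ref{sigma}, $Z$ is open in the twelfth fiber power of $\mathcal{Z}$. Away from $p'=w$, the family $\mathcal{Z}$ is the graph of $\phi$, and so is smooth over $\widetilde{\Sigma}$. Hence, $Z$ is smooth over $\widetilde{\Sigma}$ away from $Z_1,\ldots,Z_{12}$. Near $Z_j$, it is smooth over $\mathcal{Z}$ by means of $(p_j,p'_j)$.

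Over $\Sigma$, we have $\phi=u\,\ba(u)$, so $\mathcal{Z}$ restricts to the reduced union of $\{p=p'+t\}$ and $\{p'=w\}$, which cross transversally. Therefore, $\cO_Z/J\cO_Z$ is the structure sheaf of the reduced union $Z_0\cup\cdots\cup Z_{12}$. This accounts for all terms of $[\F]$ except the first, and shows that $\T\subseteq J\cO_Z$. We now compute $J\cO_Z=(\epsilon)$ locally.

\emph{Away from $Z_1,\ldots,Z_{12}$.} By Lemma \ref{thick}, we have $\T=(\epsilon^2)\cong\cO/(\epsilon,\kappa)$, and $J\cO_Z/\T$ is a line bundle on $Z_0$. The contribution to $\ch_{24}(\T)$ is $\theta(3q)[Z_0]=144\,\theta(t)[Z_0]$.

\emph{Near a point of $Z_j\smallsetminus Q_j$.} Here $\kappa$ is a unit, so $\widetilde{\Sigma}$ is defined by $\epsilon^2=0$. The equation of $\mathcal{Z}$ is $\epsilon\bv+u\,\ba(u)=0$ in $V/\ell_p$. As $p\neq q$, the vector $\ba(u)$ is part of a basis of $V/\ell_p$. One component of the equation then eliminates $u$, expressing it as a multiple of $\epsilon$. The other becomes
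\[
\epsilon\cdot\det(\bv,\ba(0),p)=0.
\]
This determinant is the equation of the tangent line at $q$. Away from $p=q$, it cuts out $p=-2q$ with multiplicity one. So $J\cO_Z=\T$ is locally isomorphic to $\cO_{R_j}$.

\emph{Near a point of $Q_j$.} Again $\widetilde{\Sigma}$ is defined by $\epsilon^2=0$. We work in completed local rings. Choose coordinates so that $E$ is parametrized near $q$ by $[1:x:y(x)]$, and normalize $\epsilon$ so that $e_1=\epsilon$. Since $\phi$ maps $\{u\neq 0\}$ into $E$, its last component is
\[
u\,y(a_1+\epsilon/u)=u\,y(a_1)+\epsilon\,y'(a_1).
\]
The equations of $\mathcal{Z}$ can thus be written as
\[
\epsilon=u(x-a_1),\qquad u\bigl(y(x)-y(a_1)-y'(a_1)(x-a_1)\bigr)=0.
\]
As $q$ is not a flex, the second equation is equivalent to $u(x-a_1)^2=0$. Hence, $\epsilon$ is killed by $(\epsilon,x-a_1)$, which is the ideal of $Z_0$. So $J\cO_Z$ is a cyclic $\cO_{Z_0}$-module. It has generic rank one by the first case, so it is free, and $\T=0$ here.

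In all, $J\cO_Z/\T$ is a line bundle on $Z_0$. It is a quotient of $J/J^2\otimes\cO_{Z_0}$, and so is isomorphic to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diagonal}]
The tangent bundles of $Z_0,\ldots,Z_{12}$ have vanishing first Chern class. By \eqref{chern}, their normal bundles have first Chern class $12\zeta$. Grothendieck--Riemann--Roch and Lemmas \ref{thick} and \ref{sheaves} now give
\[
\ch_{23}(\F)=2[Z_0]+\sum_{j=1}^{12}[Z_j],\qquad\ch_{24}(\F)=-6\zeta\ch_{23}(\F)-\sum_{j=1}^{12}[Q_j].
\]
On $Z_0$ we have $\zeta=12\,\theta(t)$. On $Z_j$ we have $\zeta=0$, because $9\,\theta(t)=\theta(p'_j)=0$ there. Lemma \ref{excess} and \eqref{chern} therefore yield
\begin{equation}\label{relation}
0=(144+288)\,\theta(t)[Z_0]+\sum_{j=1}^{12}[R_j]-2\sum_{j=1}^{12}[Q_j]\quad\text{in }A^{24}(Y).
\end{equation}

By Lemma \ref{det}, the operator $\Pi\otimes\Pi$ on $A^*(X\times X)$ factors through $A^*(U)$. We push \eqref{relation} forward to $U$ and apply this operator. Write $\omega=(\Pi\otimes\Pi)[\Delta]$. The divisor $\{t=0\}\subset Z_0$ is the diagonal, so $\theta(t)[Z_0]$ gives $\omega$.

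Parametrize $Q_j$ and $R_j$ by open substacks of $X$, with coordinates $s_j=t$ and $s_i=p'_i$ for $i\neq j$. On both, we have $p'_j=3s_j$ and $p_i=s_i+s_j$ for $i\neq j$. On $Q_j$ we have $p_j=4s_j$, and on $R_j$ we have $p_j=-8s_j$. So their pushforwards have the form $(M\times M')_*[\Delta]$, where $\det M'=3$ and $\det M$ equals $4$ and $-8$, respectively. By Lemma \ref{det}, they give $12\,\omega$ and $-24\,\omega$. Altogether,
\[
0=(432-12\cdot 24-2\cdot 12\cdot 12)\,\omega=-144\,\omega.\qedhere
\]
\end{proof}

\subsection{From the diagonal to all classes}\label{conclusion}
We return to an arbitrary $k$ of characteristic not $2$. Since $X$ is not proper, we must extend Proposition \ref{diagonal} over a compactification of one factor before it can act on Chow groups. Following Consani--Faber \cite{CF}, we use the alternating part of $\Mb_{1,13}$. Let $\alt\in\qq[\mathfrak{S}_{13}]$ be the idempotent of the sign character.

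\begin{lem}\label{boundary}
The operator $\alt$ kills every class in $A^*(\Mb_{1,13}\times X)$ that is supported over the boundary of $\Mb_{1,13}$.
\end{lem}
\begin{proof}
Let $\alpha$ be supported over the closure of a boundary stratum. We use induction on the dimension of the stratum.

Suppose that some component of geometric genus $0$ carries two markings, and let $\sigma$ be their transposition. The open stratum is a finite quotient of a product $\M_{0,a}\times\M'$, on which $\sigma$ acts through the first factor. Since $\M_{0,a}$ is open in an affine space, every class on $\M_{0,a}\times\M'\times X$ is pulled back from $\M'\times X$, and so is fixed by $\sigma$. Thus $\alpha-\sigma\alpha$ is supported over smaller strata, and $\alt(\alpha)=\frac12\alt(\alpha-\sigma\alpha)=0$.

The only other boundary strata are the points given by cycles of $13$ rational curves with one marking each. These points lie in the image of $\Mb_{0,15}$, so they are rationally equivalent to one another. In this case, $\alpha$ is $\mathfrak{S}_{13}$-invariant.
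\end{proof}

\begin{proof}[Proof of Theorem \ref{fourteen}]
Taking the last marking as the origin identifies $\M_{1,13}$ with the complement in $X$ of the divisors $p_i=0$ and $p_i=p_j$. Let $\Gamma\subset\Mb_{1,13}\times X$ be the closure of the graph of this inclusion. Since $(1\otimes\Pi)[\Delta]=(\Pi\otimes\Pi)[\Delta]$, Proposition \ref{diagonal} shows that $(1\otimes\Pi)[\Gamma]$ is supported over the boundary. By Lemma \ref{boundary}, we get $(\alt\otimes\Pi)[\Gamma]=0$.

Let $\alpha\in\sS^*_{14}$. The group $\mathfrak{S}_{13}$ acts on $X$ by integer matrices whose determinant is the sign, so $\alpha$ is alternating by Lemma \ref{det}. Extend $\alpha|_{\M_{1,13}}$ to an alternating class $\overline{\alpha}$ on $\Mb_{1,13}$. The classes $\Gamma_*\overline{\alpha}$ and $\alpha$ agree on $\M_{1,13}$, and $\Pi$ kills classes supported on its complement. Therefore,
\[
\alpha=\Pi\,\Gamma_*\overline{\alpha}=\bigl((\alt\otimes\Pi)[\Gamma]\bigr)_*\overline{\alpha}=0.\qedhere
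\]
\end{proof}

\end{document}
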